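\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{examplepf}[lemma]{Example}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Idc}{Id_c}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\two}{\boldsymbol{2}}
\newcommand{\xf}{\boldsymbol{f}}
\newcommand{\xg}{\boldsymbol{g}}
\newcommand{\xs}{\boldsymbol{s}}
\newcommand{\xt}{\boldsymbol{t}}
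\newcommand{\jz}{\ensuremath{\langle\vee,0\rangle}}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\newcommand{\jzs}{\jz-semilattice}
\newcommand{\pss}{pseudo-sim\-pli\-cial}

\begin{document}

\title[Lifting dismantlable diagrams]%
{A short proof of the lifting theorem\\
for dismantlable diagrams of semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The compact ideals of a partially ordered abelian group $G$ form a \jzs\
$\Idc G$, which is distributive whenever $G$ is a dimension group; the
definitions are collected in Section~\ref{S:Basic}. By work of
G.\,M. Bergman~\cite{Berg}, every countable distributive \jzs\ comes from a
dimension group in this way, see K.\,R. Goodearl and F.~Wehrung
\cite[Theorem~5.2]{GoWe}. Counterexamples were found in size~$\aleph_2$ by
P.~R\r{u}\v{z}i\v{c}ka~\cite{Ruzi}, and then in size~$\aleph_1$ by
F.~Wehrung~\cite{Wehr}.

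Distributive \jzs s are direct limits of finite Boolean ones \cite{GoWe},
which leads to the question of representing whole \emph{diagrams} of finite
Boolean semilattices. The main theorem of J.~T\r{u}ma and F.~Wehrung
\cite[Theorem~6.4]{TuWe} provides such representations, by certain
finite-dimensional dimension vector spaces called \emph{\pss}. Our purpose
is to give a short proof of it.

\begin{all}{Theorem~\ref{T:Main}}
Let $P$ be a finite dismantlable partially ordered set. Then each
$P$-indexed diagram of finite Boolean semilattices and \jzh s has a lifting,
with respect to $\Idc$, by \pss\ spaces and positive homomorphisms.
\end{all}

The only earlier proof known to us is the original one. It adds the elements
of~$P$ one at a time, and the difficulty is to factor a given map
$h\colon A\to B$ as $g\circ f$, with $\Idc f$ and $\Idc g$ prescribed. In
\cite[Sections~3--5]{TuWe}, this is done by measuring how \emph{flat}~$h$ is,
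constructing a \emph{generic} map $f$ through which all sufficiently flat
maps of the right type factor, and extracting $g$ from several successive
refinements in an archimedean quotient of $B$.

We factor only the one map $h$, and we write down both factors
(Lemma~\ref{L:Fact}). The middle space is a power of a single simple space,
obtained by putting all the coordinates of $B$ together. The entries of $g$
are restriction maps, the entries of $f$ are assembled from those of $h$,
and the equality $h=g\circ f$ is a count of paths. Flatness, genericity,
archimedean quotients, and refinement are not needed, and the proof of
Theorem~\ref{T:Main} quotes no earlier result. We take three things
from~\cite{TuWe}: the \pss\ spaces, the induction on $P$, and the device of
dividing~$h$ by a multiplicity, which occurs in the proof of
\cite[Lemma~5.4]{TuWe}.

Combined with the two direct limit theorems already used in \cite{TuWe}, the
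same lemma gives the other principal result of that paper,
\cite[Theorem~7.1]{TuWe}, where~$H$ is assumed countable.

\begin{all}{Theorem~\ref{T:Ctble}}
If $H$ is a dimension vector space, then each \jzh\ from a countable
distributive \jzs\ to $\Idc H$ is lifted by a positive homomorphism from a
countable dimension vector space to $H$.
\end{all}

Section~\ref{S:Cube} is a complement, on which these proofs do not depend.
It shows that Theorem~\ref{T:Main} fails for every finite lattice that is not
dismantlable. In particular it fails for the cube $\two^3$, which answers
\cite[Problem~2]{TuWe} in the negative.

\section{Basic concepts}\label{S:Basic}

Our terminology is that of K.\,R. Goodearl \cite{Gpoag}, and all vector spaces
are over~$\QQ$. Let $G$ be a partially ordered abelian group, with positive
cone $G^+$, and put $G^{++}=G^+\setminus\set{0}$. We call $G$ an
\emph{interpolation group}, if whenever $a_0,a_1\leq b_0,b_1$ in~$G$, some
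$c\in G$ satisfies $a_0,a_1\leq c\leq b_0,b_1$. A \emph{dimension group} is
an interpolation group that is directed ($G=G^+-G^+$) and unperforated
($na\geq0$ with $n\geq1$ implies $a\geq0$). A \emph{dimension vector space}
is a partially ordered vector space that is also a dimension group.

The \emph{compact ideals} of $G$ are the subgroups
\[
G(a)=\setm{x\in G}{-na\leq x\leq na\text{ for some }n\geq1},
\qquad\text{for }a\in G^+.
\]
We have $G(a)\subseteq G(b)$ if{f} $a\leq nb$ for some $n\geq1$. Thus the
compact ideals form a \jzs\ $\Idc G$, in which $G(a)\vee G(b)=G(a+b)$. A
\emph{positive}, that is, order-preserving, homomorphism $f\colon G\to H$
induces the \jzh\ $\Idc f\colon G(a)\mapsto H(f(a))$. The functor $\Idc$
preserves direct limits, because each positive element and each inequality
$a\leq nb$ of a direct limit comes from some stage.

A \emph{diagram} $\Phi$ indexed by a partially ordered set $P$ consists of
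objects $\Phi(x)$ and morphisms $\Phi_{x,y}\colon\Phi(x)\to\Phi(y)$, for
$x\leq y$ in $P$, such that $\Phi_{x,x}$ is the identity and
$\Phi_{x,z}=\Phi_{y,z}\circ\Phi_{x,y}$ for $x\leq y\leq z$. A \emph{lifting}
of a diagram $\Phi$ of \jzs s is a diagram $\Psi$ of partially ordered
abelian groups and positive homomorphisms for which there are isomorphisms
$\iota_x\colon\Phi(x)\to\Idc\Psi(x)$ with
\[
(\Idc\Psi_{x,y})\circ\iota_x=\iota_y\circ\Phi_{x,y},
\qquad\text{for all }x\leq y\text{ in }P.
\]
Once such isomorphisms are chosen we treat them as identifications, so that
the condition reads $\Idc\Psi_{x,y}=\Phi_{x,y}$.

A \emph{finite Boolean semilattice} is a copy of the powerset $\CP(I)$ of a
finite set $I$, under union. A \jzh\ $\xf$ on $\CP(I)$ is determined by its
values on the singletons, and these may be chosen freely. We abbreviate
$\xf(\set{i})$ as $\xf(i)$.

\section{Pseudo-simplicial spaces and strict maps}\label{S:Pss}

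For a nonempty finite set $X$, we denote by $\QQ_X$ the space of all functions
from $X$ to $\QQ$, with the \emph{strict ordering}: $a\in(\QQ_X)^{++}$ if{f}
$a(x)>0$ for all $x\in X$. We call a linear map $\QQ_X\to\QQ_Y$
\emph{strict}, if it sends $(\QQ_X)^{++}$ into $(\QQ_Y)^{++}$.

\begin{definition}[{\cite[Definition~2.2]{TuWe}}]\label{D:Pss}
A \emph{\pss\ space} is, up to isomorphism, a finite direct sum
$A=\bigoplus_{i\in I}A_i$, ordered componentwise, in which each~$A_i$ has the
form $\QQ_X$. We allow $I=\varnothing$, which gives the zero space.
\end{definition}

In \cite{TuWe} these spaces also carry the order-unit with all coordinates
$1$. Since homomorphisms are not required there to preserve it, we may
disregard it.

For $a\in\bigoplus_{i\in I}A_i$, we put $\supp a=\setm{i\in I}{a_i\neq0}$. We
view a linear map $h\colon\bigoplus_{i\in I}A_i\to\bigoplus_{k\in K}B_k$ as a
matrix with \emph{entries} $h_{ki}\colon A_i\to B_k$.

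\begin{lemma}\label{L:Pss}
Let $A=\bigoplus_{i\in I}A_i$ and $B=\bigoplus_{k\in K}B_k$ be \pss\ spaces,
decomposed as in Definition~\textup{\ref{D:Pss}}.
\begin{enumerate}
\item[(i)] $A$ is a dimension vector space, and $A(a)\mapsto\supp a$ is an
isomorphism from $\Idc A$ onto $\CP(I)$.
\item[(ii)] A linear map $h\colon A\to B$ is positive if{f} each of its
entries is zero or strict. In that case, under the identifications given by
\textup{(i)},
\[
(\Idc h)(i)=\setm{k\in K}{h_{ki}\neq0},\qquad\text{for all }i\in I.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ is finite, each element of $(\QQ_X)^{++}$ generates $\QQ_X$ as an
ideal.

(i) It follows that elements $a$, $b\in A^+$ satisfy $a\leq nb$ for some
$n\geq1$ if{f} $\supp a\subseteq\supp b$, which gives the isomorphism.
Clearly $A$ is directed and unperforated. Interpolation can be checked in
each summand, so let $a_0,a_1\leq b_0,b_1$ in~$\QQ_X$. If some $a_r$ equals
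some $b_s$, this element interpolates. Otherwise, take the pointwise average
of $\max(a_0,a_1)$ and $\min(b_0,b_1)$.

(ii) The map $h$ is positive if{f} all its entries are. A positive entry
$h_{ki}$ that is not strict vanishes at some element of $A_i^{++}$, hence on
the ideal generated by this element, which is $A_i$. Therefore
$\supp h(a)=\setm{k\in K}{h_{ki}\neq0}$, for $a\in A_i^{++}$.
\end{proof}

\section{Lifting factorizations}\label{S:Fact}

The statement of the next lemma is implicit in \cite[Section~5]{TuWe}. What is
new is the construction.

\begin{lemma}\label{L:Fact}
Let $h\colon A\to B$ be a positive homomorphism of \pss\ spaces, let $S$ be a
finite Boolean semilattice, and let
\[
\Idc A\xrightarrow{\ \xf\ }S\xrightarrow{\ \xg\ }\Idc B
\]
be \jzh s with $\xg\circ\xf=\Idc h$. Then there are a \pss\ space~$G$, an
identification of $\Idc G$ with $S$, and positive homomorphisms
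\[
A\xrightarrow{\ f\ }G\xrightarrow{\ g\ }B
\]
such that $\Idc f=\xf$, $\Idc g=\xg$, and $g\circ f=h$.
\end{lemma}

\begin{proof}
Write $A=\bigoplus_{i\in I}A_i$, $S=\CP(J)$, and
$B=\bigoplus_{k\in K}\QQ_{X_k}$. For $i\in I$ and $k\in K$, we count the
paths from $i$ to $k$ through $J$:
\[
n_{ki}=\bigl|\setm{j\in J}{j\in\xf(i)\text{ and }k\in\xg(j)}\bigr|.
\]
By Lemma~\ref{L:Pss}(ii), the assumption $\xg\circ\xf=\Idc h$ says that
$h_{ki}$ is strict if $n_{ki}>0$, and zero if $n_{ki}=0$.

Let $X$ be the disjoint union of all the $X_k$ and one extra point (so that
$X\neq\varnothing$). Each restriction map $p_k\colon\QQ_X\to\QQ_{X_k}$ is
strict. For $i\in I$, let $c_i\colon A_i\to\QQ$ be any one of the coordinate
functionals, and define a linear map $e_i\colon A_i\to\QQ_X$ by
\[
e_i(a)(x)=
\begin{cases}
h_{ki}(a)(x)/n_{ki},&\text{if }x\in X_k\text{ for some }k
\text{ with }n_{ki}>0,\\
c_i(a),&\text{otherwise}.
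\end{cases}
\]
In both cases the value is greater than $0$ for $a\in A_i^{++}$, so $e_i$ is
strict. Moreover,
\begin{equation}\label{Eq:Key}
n_{ki}\,(p_k\circ e_i)=h_{ki},\qquad\text{for all }i\in I\text{ and }k\in K;
\end{equation}
this holds by definition if $n_{ki}>0$, and both sides vanish if $n_{ki}=0$.

Put $G=\bigoplus_{j\in J}\QQ_X$, and let $f\colon A\to G$ and
$g\colon G\to B$ have the entries
\[
f_{ji}=\begin{cases}e_i,&\text{if }j\in\xf(i),\\
0,&\text{otherwise},\end{cases}
\qquad\qquad
g_{kj}=\begin{cases}p_k,&\text{if }k\in\xg(j),\\
0,&\text{otherwise}.\end{cases}
\]
By Lemma~\ref{L:Pss}, $\Idc G=\CP(J)$, the maps $f$ and $g$ are positive,
$\Idc f=\xf$, and $\Idc g=\xg$. Finally, \eqref{Eq:Key} gives
\[
(g\circ f)_{ki}=\sum_{j\in J}g_{kj}\circ f_{ji}
=n_{ki}\,(p_k\circ e_i)=h_{ki}.\qedhere
\]
\end{proof}

\section{Lifting dismantlable diagrams}\label{S:Main}

\begin{definition}[{\cite[Definition~6.2]{TuWe}}]\label{D:Dism}
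A finite partially ordered set $P$ is \emph{dismantlable}, if either it is
empty, or it has an element $x$, with at most one lower cover and at most one
upper cover, such that $P\setminus\set{x}$ is dismantlable.
\end{definition}

\begin{theorem}\label{T:Main}
Let $P$ be a finite dismantlable partially ordered set. Then each
$P$-indexed diagram $\Phi$ of finite Boolean semilattices and \jzh s has a
lifting, with respect to $\Idc$, by \pss\ spaces and positive homomorphisms.
\end{theorem}

\begin{proof}
We argue by induction on $|P|$, the empty case being trivial. Choose $x$ as
in Definition~\ref{D:Dism}, and let $\Psi$ be a \pss\ lifting of the
restriction of $\Phi$ to $P\setminus\set{x}$.

If $x$ has a lower cover $u$, put $A=\Psi(u)$ and $\xf=\Phi_{u,x}$; otherwise
put $A=\set{0}$ and $\xf=0$. If $x$ has an upper cover $v$, put $B=\Psi(v)$
and $\xg=\Phi_{x,v}$; otherwise put $B=\set{0}$ and $\xg=0$. Let
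$h=\Psi_{u,v}$ if both covers exist, and $h=0$ otherwise. In all cases
$\xg\circ\xf=\Idc h$, so Lemma~\ref{L:Fact}, with $S=\Phi(x)$, provides $G$,
$f$, and $g$.

If $s<x$, then $u$ exists and $s\leq u$; if $x<t$, then $v$ exists and
$v\leq t$. Hence we may extend $\Psi$ by
\[
\Psi(x)=G,\qquad
\Psi_{s,x}=f\circ\Psi_{s,u}\quad(s<x),\qquad
\Psi_{x,t}=\Psi_{v,t}\circ g\quad(x<t),
\]
and $\Psi_{x,x}=\mathrm{id}_G$. For $s<x<t$, we obtain
\[
\Psi_{x,t}\circ\Psi_{s,x}
=\Psi_{v,t}\circ\Psi_{u,v}\circ\Psi_{s,u}=\Psi_{s,t},
\]
while the composition rules for $s'\leq s<x$ and for $x<t\leq t'$ follow from
those for $s'\leq s\leq u$ and $v\leq t\leq t'$. So $\Psi$ is a diagram
indexed by $P$. It lifts $\Phi$, because
$\Idc\Psi_{s,x}=\Phi_{u,x}\circ\Phi_{s,u}=\Phi_{s,x}$ and
$\Idc\Psi_{x,t}=\Phi_{v,t}\circ\Phi_{x,v}=\Phi_{x,t}$.
\end{proof}

\begin{remark}
The space $G$ of Lemma~\ref{L:Fact} has dimension $|J|(1+\dim B)$. Hence, if
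each $\Phi(x)$ has at most $n$ atoms and each chain of $P$ has at most $\ell$
elements, then all the spaces constructed above have dimension at most
$n+n^2+\dots+n^\ell$.
\end{remark}

\section{Lifting homomorphisms with countable domain}\label{S:Ctble}

In this section we follow the plan of \cite[Section~7]{TuWe}, with
Lemma~\ref{L:Fact} in place of the generic maps. Like the original, the
argument uses the following two results.

\begin{itemize}
\item[(A)] Every dimension group is a direct limit of componentwise ordered
groups~$\ZZ^m$ and positive homomorphisms (E.\,G. Effros, D.\,E. Handelman,
and C.-L. Shen~\cite{EHS}; see \cite[Theorem~3.19]{Gpoag}). Tensoring with
$\QQ$ shows that every dimension vector space is a direct limit of
componentwise ordered spaces~$\QQ^m$, and these are \pss.

\item[(B)] Every countable distributive \jzs\ is the direct limit of a
sequence of finite Boolean semilattices and \jzh s
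\cite[Corollary~6.7(i)]{GoWe}.
\end{itemize}

\begin{theorem}\label{T:Ctble}
Let $H$ be a dimension vector space and let $\xf\colon S\to\Idc H$ be a \jzh,
where $S$ is a countable distributive \jzs. Then there are a countable
dimension vector space $G$, an identification of $\Idc G$ with~$S$, and a
positive homomorphism $f\colon G\to H$ such that $\Idc f=\xf$.
\end{theorem}

\begin{proof}
By (B), $S=\varinjlim S_n$ with each $S_n$ finite Boolean, transition maps
$\xs_n\colon S_n\to S_{n+1}$, and limiting maps $\xs'_n\colon S_n\to S$. We
may take $S_0=\set{0}$. By~(A), $H=\varinjlim E_\lambda$ with each
$E_\lambda$ \pss, and so $\Idc H=\varinjlim\Idc E_\lambda$.

Since $S_n$ is free on finitely many generators, a \jzh\ from $S_n$ to
$\Idc H$ factors through some $\Idc E_\lambda$, and any two of its
factorizations agree at a later index. Thus we can choose, recursively,
indices $\lambda_0\leq\lambda_1\leq\cdots$ and \jzh s
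$\xf_n\colon S_n\to\Idc H_n$, where $H_n=E_{\lambda_n}$, such that
\begin{equation}\label{Eq:Ladder}
(\Idc t'_n)\circ\xf_n=\xf\circ\xs'_n
\qquad\text{and}\qquad
(\Idc t_n)\circ\xf_n=\xf_{n+1}\circ\xs_n.
\end{equation}
Here $t_n\colon H_n\to H_{n+1}$ and $t'_n\colon H_n\to H$ are the canonical
maps. Indeed, we obtain $\xf_{n+1}$ by factoring $\xf\circ\xs'_{n+1}$, and we
then enlarge $\lambda_{n+1}$ until the two factorizations $\xf_n$ and
$\xf_{n+1}\circ\xs_n$ of $\xf\circ\xs'_n$ agree.

Put $G_0=\set{0}$ and $f_0=0$. Suppose that $G_n$ is \pss, that
$\Idc G_n=S_n$, and that $f_n\colon G_n\to H_n$ is positive with
$\Idc f_n=\xf_n$. Then $\Idc(t_n\circ f_n)=\xf_{n+1}\circ\xs_n$, by
\eqref{Eq:Ladder}. So Lemma~\ref{L:Fact} gives a \pss\ space $G_{n+1}$ with
$\Idc G_{n+1}=S_{n+1}$, and positive homomorphisms
$s_n\colon G_n\to G_{n+1}$ and $f_{n+1}\colon G_{n+1}\to H_{n+1}$, such that
\[
\Idc s_n=\xs_n,\qquad\Idc f_{n+1}=\xf_{n+1},\qquad
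f_{n+1}\circ s_n=t_n\circ f_n.
\]
The direct limit $G$ of the $G_n$ along the $s_n$ is a countable dimension
vector space, and $\Idc G=\varinjlim S_n=S$. The maps $t'_n\circ f_n$ induce a
positive homomorphism $f\colon G\to H$. For all $n$, we have
$(\Idc f)\circ\xs'_n=(\Idc t'_n)\circ\xf_n=\xf\circ\xs'_n$, whence
$\Idc f=\xf$.
\end{proof}

\section{A cube without any lifting by interpolation groups}\label{S:Cube}

For $n\geq3$, the \emph{crown} $C_n$ is the partially ordered set with $2n$
elements $x_i$, $y_i$, for $i\in\ZZ/n\ZZ$, whose only strict inequalities are
$x_i<y_i$ and $x_{i+1}<y_i$. We call these pairs its \emph{edges}; they form a
cycle. Two distinct $x_i$ have at most one common upper bound in $C_n$, so
adding a least element $0$ and a largest element $1$ yields a lattice $L_n$.
Observe that $L_3\cong\two^3$, where $\two=\set{0,1}$.

The map $\xt$ below is borrowed from \cite[Example~9.1]{TuWe}. Decompositions
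of one element are also compared around a cube in J.~T\r{u}ma and
F.~Wehrung~\cite{TuWeP}, for a different diagram and for lattices with
permutable congruences. Our example was suggested by the fact that compatible
supports need not come from compatible probability distributions, see
S.~Abramsky \cite[Proposition~9.1]{Abra}.

\begin{examplepf}\label{Ex:Crown}
Let $n\geq3$. Put $\Phi(0)=\Phi(1)=\two$, let $\Phi_{0,1}$ be the identity,
and for $p\in C_n$ put
\[
\Phi(p)=\two^2,\qquad\Phi_{0,p}(\xi)=(\xi,\xi),\qquad
\Phi_{p,1}(\xi,\eta)=\xi\vee\eta.
\]
To the edge $x_0<y_0$ assign the map $\xt(\xi,\eta)=(\xi\vee\eta,\eta)$, and
to every other edge the identity. Then $\Phi$ is a diagram, indexed by $L_n$,
that has no lifting by interpolation groups.
\end{examplepf}

\begin{proof}
The map $\xt$ fixes $(1,1)$ and preserves the join of the two coordinates,
so $\Phi$ is a diagram. Suppose that $\Psi$ lifts it by interpolation groups,
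and write $[a]\in\Phi(p)$ for the compact ideal generated by $a\in\Psi(p)^+$.
We use \emph{Riesz decomposition} \cite[Proposition~2.1]{Gpoag}: if $a$, $b$,
$c\geq0$ and $c\leq a+b$ in an interpolation group, then $c=a'+b'$ for some
$a'\in[0,a]$ and $b'\in[0,b]$. Here $[b']$ lies below both $[b]$ and $[c]$.
Hence, for $p\in C_n$ and $a$, $b$, $c\in\Psi(p)^+$,
\begin{equation}\label{Eq:Riesz}
c\leq a+b,\quad[c]=(1,0),\quad[b]=(0,1)\qquad\Longrightarrow\qquad c\leq a.
\end{equation}

Fix $e\in\Psi(0)^{++}$. For $p\in C_n$ we have
$[\Psi_{0,p}(e)]=(1,0)\vee(0,1)$, so Riesz decomposition gives $a_p$,
$b_p\in\Psi(p)^+$ such that
\[
\Psi_{0,p}(e)=a_p+b_p,\qquad[a_p]=(1,0),\qquad[b_p]=(0,1).
\]
Put $d_p=\Psi_{p,1}(a_p)$. Let $p<q$ be an edge and put $\psi=\Psi_{p,q}$.
Then $\psi(a_p)+\psi(b_p)=a_q+b_q$ and $[\psi(a_p)]=(1,0)$, so
$\psi(a_p)\leq a_q$ by \eqref{Eq:Riesz}.

If $\Phi_{p,q}$ is the identity, then $[\psi(b_p)]=(0,1)$, so \eqref{Eq:Riesz}
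also gives $a_q\leq\psi(a_p)$, and therefore $d_p=d_q$. Going the long way
around the cycle, we get $d_{x_0}=d_{y_0}$.

If $(p,q)=(x_0,y_0)$, then $[\psi(b_p)]=(1,1)\neq[b_q]$, so $a_q-\psi(a_p)>0$.
Since $\Phi_{q,1}$ sends nonzero elements to nonzero elements, it follows that
$d_{y_0}-d_{x_0}>0$, a contradiction.
\end{proof}

For lattices, Definition~\ref{D:Dism} agrees with the classical notion of
dismantlability, see \cite[Section~6]{TuWe}. D.~Kelly and I.~Rival
\cite{KeRi} proved that a finite lattice is dismantlable if{f} it has no
subset order-isomorphic to a crown $C_n$ with $n\geq3$.

\begin{corollary}\label{C:Sharp}
For a finite lattice $L$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is dismantlable.
\item[(ii)] Every $L$-indexed diagram of finite Boolean semilattices has a
lifting by \pss\ spaces.
\item[(iii)] Every such diagram has a lifting by interpolation groups.
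\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{T:Main} and Lemma~\ref{L:Pss}(i) give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). If (i) fails, then~$L$ contains a
crown, which together with the bounds of $L$ forms a copy of the partially
ordered set $L_n$. For $x\in L$, let $r(x)$ be the join, computed in $L_n$, of
$\setm{p\in L_n}{p\leq x}$. Then $r\colon L\to L_n$ is an order-preserving
retraction. With $\Phi$ as in Example~\ref{Ex:Crown}, any lifting of
$\Phi\circ r$ restricts to a lifting of $\Phi$, so (iii) fails.
\end{proof}

\section{An open problem}

Corollary~\ref{C:Sharp} does not extend to all finite partially ordered sets.
A crown is not dismantlable. However, it has no three-element chain, so a
diagram indexed by it can be lifted one arrow at a time, by spaces $\QQ^m$
and matrices of zeros and ones.

\begin{problem}
For which finite partially ordered sets $P$ does every $P$-indexed diagram of
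finite Boolean semilattices have a lifting by dimension groups?
\end{problem}

\end{document}
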